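\documentclass[prd,aps,tightenlines,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\non}{\nonumber\\}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cD}{{\cal D}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Forward Hadron Production in Proton-Proton Collisions near Threshold:\\ Two-Loop Hard Coefficients and Resummation in the Small-$x$ Formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the hybrid-formalism calculation of forward hadron production on a dilute target from one loop to two loops in the threshold limit, where the fragmenting parton keeps a fraction $\xi\to1$ of the incoming momentum. The number of colors is finite throughout. We show that the moments of the partonic cross section factorize into a parton--Reggeon vertex, a soft function of three Wilson lines, a factor fixed by the gluon Regge trajectory, and the BFKL-evolved gluon distribution at a shifted rapidity. This gives all the next-to-next-to-leading order plus distributions in the quark and gluon channels. It also gives the two-loop $\delta(1-\xi)$ terms up to one channel-independent operator, which amounts to the two-loop definition of the gluon distribution. The same formula resums the threshold logarithms from single-Reggeon exchange at next-to-next-to-leading logarithmic accuracy, and it implies that the ratio of the two channels is independent of the target. We check the cancellation of collinear poles and recover the two-loop Collins--Soper kernel in the appropriate limit. Two-loop terms that are integrable at $\xi=1$ are not computed.
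\end{abstract}

\maketitle

\section{Introduction}

A hadron produced at forward rapidity probes gluons that carry a very small fraction $x_g$ of the target momentum. While the target is dilute, the distribution of these gluons follows the linear Balitsky-Fadin-Kuraev-Lipatov (BFKL) equation~\cite{BFKL}. Gluon saturation should appear as a departure from this linear prediction, so the search for it requires a precise linear baseline.

The standard framework is the hybrid formalism~\cite{DHJ}, in which a collinear parton of the projectile crosses the gluon field of the target and then fragments. The spectrum at rapidity $y$ is
\begin{align}
\frac{d\sigma^{{\rm p}+{\rm p}\to h+X}}{d^2p_{h\perp}dy}=\sum_{i,j}\int_\tau^1\frac{dz}{z^2}D_{h/j}(z,\mu)\int_{x_p}^1d\xi\,\frac{x_p}{\xi}f_i\Big(\frac{x_p}{\xi},\mu\Big)S_{ji}(\xi,k_\perp,x_g,\mu).
\label{eq:hybrid}
\end{align}
Here $k_\perp=p_{h\perp}/z$, $x_p=k_\perp e^{y}/\sqrt s$, $x_g=k_\perp e^{-y}/\sqrt s$ and $\tau=zx_p$. The functions $f_i$ and $D_{h/j}$ are parton distributions (PDFs) and fragmentation functions (FFs). The partonic cross section $S_{ji}=d\hat\sigma/d\xi d^2k_\perp$ describes a parton $i$ of momentum $p$ turning into a parton $j$ of momentum $k$, with $\xi=k^+/p^+$.

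The next-to-leading order (NLO) corrections for a dense target were derived in Ref.~\cite{CXY} and refined in Refs.~\cite{KC,DLZ,IMT}. For a dilute target at finite $N_c$ they were obtained by Ivanov and Papa~\cite{IP} in the BFKL approach, and by Watanabe and Xiao~\cite{WX} in the hybrid formalism. Current applications use hard coefficients of at most this order, see for instance Refs.~\cite{MT,shower}.

At large $p_{h\perp}$ the falling PDFs and FFs drive $\xi$ towards 1, and the one-loop spectrum can turn negative~\cite{SXZ}. This has motivated the resummation of threshold logarithms. References~\cite{XY,SWWX} resum collinear and Sudakov logarithms using one-loop input. References~\cite{KL,LKL} resum the leading threshold logarithms at large $N_c$. Related studies treat jets~\cite{jets}, the kinematic constraint on BFKL evolution~\cite{LLSZZ}, and the endpoint of the one-loop Mueller--Navelet vertex~\cite{Wang}. Higher accuracy has been reached in collinear factorization~\cite{1PI}, but for a different limit, in which the recoiling system is light. Here its squared mass is about $(1-\xi)k_\perp^2/x_g\gg k_\perp^2$. To our knowledge, the two-loop hard coefficients of Eq.~(\ref{eq:hybrid}) are unknown beyond the terms generated by the one-loop resummations above.

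The objective of this paper is to determine the threshold limit of the next-to-next-to-leading order (NNLO) coefficients in the dilute regime at finite $N_c$, and to carry the resummation to next-to-next-to-leading logarithmic (NNLL) accuracy. We use the fact that $x_g\ll1-\xi\ll1$ is a triple-Regge limit~\cite{triple} with color-octet exchange. Once the soft radiation at the angle of the observed parton is factored out, boost invariance and gluon Reggeization fix the dependence on $1-\xi$.

Several ideas come from earlier work. That the target should be evolved only to $x_g/(1-\xi)$ was emphasized in Refs.~\cite{DLZ,IMT,LLSZZ}. The separation of energetic virtual modes from slow real ones, and the exponentiation of the one-loop rapidity kernel between them, are due to Refs.~\cite{KL,LKL}, which are closest to our approach. The color factor and scale of the soft radiation are familiar from coherent energy loss~\cite{FCEL}. Regge factorization has also been combined with a soft function in diffractive deep inelastic scattering~\cite{LSS}. We take the two-loop soft function, vertices, trajectory and BFKL kernel from the literature. What is new is the factorization that ties them to this process, and the coefficients that follow from it.

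We use the gauge $A^+=0$ and the $\overline{\rm MS}$ scheme in $4-2\eps$ dimensions. We write $a=\alpha_s(\mu)/2\pi$, $a_k=\alpha_s(k_\perp)/2\pi$, $L_\mu=\ln(\mu^2/k_\perp^2)$, $C_q=C_F$, $C_g=N_c$, and
\begin{gather}
c_i=2C_i-N_c,\qquad \beta_0=\frac{11}{3}N_c-\frac23N_f,\non
K=\Big(\frac{67}{18}-\zeta_2\Big)N_c-\frac59N_f,\qquad
\kappa=\Big(\frac{202}{27}-7\zeta_3\Big)N_c-\frac{28}{27}N_f .
\end{gather}
In particular $c_q=-1/N_c$ and $c_g=N_c$.

Section~\ref{sec:LO} sets up the leading order (LO), and Sec.~\ref{sec:NLO} extracts the threshold limit at one loop. The factorization is derived in Sec.~\ref{sec:fact} and applied in Secs.~\ref{sec:NNLO} and \ref{sec:res}. Section~\ref{sec:sum} is a summary. The main results are the two-loop coefficients in Eq.~(\ref{eq:NNLO}) and the resummed cross section in Eq.~(\ref{eq:master}).

\section{The Leading Order}\label{sec:LO}

By the dilute regime we mean the part of the cross section that is bilinear in the target field. The field is defined as the logarithm of the Wilson line, that is, as the Reggeon field of Refs.~\cite{CH,CGV}. Since $k_\perp\ne0$, one field enters the amplitude and one enters its conjugate. The target is unpolarized and has large momentum component $P^-$.

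Let ${\cal F}_{x_g}(k_\perp)$ be the Fourier transform of the fundamental dipole, normalized as in Ref.~\cite{WX} so that $S_{qq}=\delta(1-\xi){\cal F}_{x_g}$ at LO. We define
\begin{align}
\phi_Y(q_\perp)=\frac{q_\perp^2}{C_F}{\cal F}_{x_g}(q_\perp),\qquad Y=\ln\frac1{x_g}=\ln\frac{2k^+P^-}{k_\perp^2},
\end{align}
and write the diagonal channels as
\begin{align}
S_{ii}=\frac{C_i}{k_\perp^2}\big[\cH_i(\xi)\,\phi_Y\big](k_\perp),\qquad
\cH_i=\delta(1-\xi)+a\cH_i^{(1)}+a^2\cH_i^{(2)}+\dots
\label{eq:Hdef}
\end{align}
The hard coefficient $\cH_i$ is an operator on the transverse momentum of $\phi_Y$ at fixed $Y$. Two such operators occur at one loop:
\begin{align}
\{\chi,\rho\}\,\phi(k_\perp)=\int\frac{d^2l_\perp}{\pi l_\perp^2}\Big\{1,\ln\frac{k_\perp^2}{l_\perp^2}\Big\}\Big[\phi(k_\perp+l_\perp)-\theta(k_\perp^2-l_\perp^2)\phi(k_\perp)\Big].
\label{eq:ops}
\end{align}
On $\phi\propto(k_\perp^2)^{\gamma-1}$ with $0<{\rm Re}\,\gamma<1$, their eigenvalues are (Appendix~\ref{app:int})
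\begin{align}
\chi=2\psi(1)-\psi(\gamma)-\psi(1-\gamma),\qquad \rho=-\tfrac12(\chi^2+\chi').
\label{eq:eig}
\end{align}
We use the same symbol for an operator and its eigenvalue. The BFKL equation reads
\begin{align}
\partial_Y\phi_Y=\cK\phi_Y,\qquad \cK=2N_ca_k\,\chi+N_c^2a_k^2\,\chi_1+\dots,
\label{eq:BFKL}
\end{align}
with the coupling standing to the left. The kernel $\chi_1$ in our scheme is given in Appendix~\ref{app:kernel}.

The threshold limit is the large-$N$ limit of the moments
\begin{align}
\widetilde S_{ii}=\int_0^1d\xi\,\xi^{N-1}S_{ii},\qquad \bar N=Ne^{\gamma_E},\qquad L=\ln\bar N,
\end{align}
taken at fixed $k_\perp$ and $Y$. We drop terms suppressed by powers of $1/N$ or of $x_gN$. In $\xi$ space this keeps $\delta(1-\xi)$ and the distributions $\cD_m=[\ln^m(1-\xi)/(1-\xi)]_+$. At large $N$ both the PDF and the FF have anomalous dimension $-2C_iAL+B_i$~\cite{MVV}, where
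\begin{align}
A=a+Ka^2+\dots,\qquad B_i=aB_i^{(1)}+\dots,\qquad B_q^{(1)}=\tfrac32C_F,\qquad B_g^{(1)}=\tfrac12\beta_0 .
\end{align}
Collinear factorization therefore requires
\begin{align}
\frac{d\ln\widetilde S_{ii}}{d\ln\mu^2}=4C_iAL-2B_i .
\label{eq:DGLAP}
\end{align}

\section{The Next-to-Leading Order near Threshold}\label{sec:NLO}

We first put the known one-loop result into the form needed at higher orders. We start from the real and virtual integrands of Ref.~\cite{WX}, with the splitting functions continued to $4-2\eps$ dimensions. The transverse measure and a recurring constant are
\begin{align}
[dl]=(\mu^2e^{\gamma_E})^\eps\frac{d^{2-2\eps}l_\perp}{\pi^{1-\eps}},\qquad
r=e^{\eps\gamma_E}\frac{\Gamma(1+\eps)\Gamma^2(1-\eps)}{\Gamma(1-2\eps)}=1-\frac{\zeta_2}{2}\eps^2+\dots
\end{align}

\subsection{Real diagrams}

Let $l_\perp$ be the transverse momentum of the unobserved gluon, and let $\bar\xi=1-\xi$. Introduce ${\bf e}_n={\bf v}_n/{\bf v}_n^2$ for the vectors ${\bf v}_1=-l_\perp$, ${\bf v}_2=\bar\xi k_\perp-\xi l_\perp$ and ${\bf v}_3=k_\perp$. In both diagonal channels the real integrand is proportional to\footnote{The term $N_c{\bf e}_3^2$ is not displayed in the momentum-space formulas of Ref.~\cite{WX}. It integrates to zero against ${\cal F}_{x_g}$ at fixed $\xi$.}
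\begin{align}
\frac{c_i}{2}({\bf e}_1-{\bf e}_2)^2+\frac{N_c}{2}\big[({\bf e}_1-{\bf e}_3)^2+({\bf e}_2-{\bf e}_3)^2\big].
\end{align}
Using $({\bf e}_m-{\bf e}_n)^2=({\bf v}_m-{\bf v}_n)^2/({\bf v}_m^2{\bf v}_n^2)$, we find
\begin{align}
\cH_i^{\rm real}\phi=P_i(\xi)\int[dl]\,\phi(k_\perp+l_\perp)\left[\frac{c_i}{2}\frac{\bar\xi^2k_\perp^2}{l_\perp^2(\xi l_\perp-\bar\xi k_\perp)^2}+\frac{N_c}{2}\left(\frac1{l_\perp^2}+\frac{\xi^2}{(\xi l_\perp-\bar\xi k_\perp)^2}\right)\right],
\label{eq:real}
\end{align}
with $P_q=(1+\xi^2)/\bar\xi-\eps\bar\xi$ and $P_g=2(1-\xi\bar\xi)^2/(\xi\bar\xi)$. Both tend to $2/\bar\xi$ at threshold.

The first term is dominated by $l_\perp\sim\bar\xi k_\perp$, where $\phi$ can be taken out of the integral. By Eq.~(\ref{eq:bubble}) it equals $-2c_i(r/\eps)e^{\eps L_\mu}\bar\xi^{-1-2\eps}$. Since the moment of $\bar\xi^{-1-2\eps}$ is $\Gamma(-2\eps)N^{2\eps}$,
\begin{align}
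\widetilde\cH_i^{\rm soft}=c_i\,e^{\eps(L_\mu+2L)}\Big(\frac1{\eps^2}+\frac32\zeta_2\Big).
\label{eq:soft1}
\end{align}

The second term is dominated by $l_\perp\sim k_\perp$ and contains the rapidity divergence. We impose the kinematic constraint $\bar\xi>x_gl_\perp^2/k_\perp^2$~\cite{KC}. The moment of $1/\bar\xi$ is then $Y-L+\ln(k_\perp^2/l_\perp^2)$. The term in $Y$, together with its virtual counterpart, is absorbed by Eq.~(\ref{eq:BFKL}). This defines our rapidity scheme and leaves
\begin{align}
\widetilde\cH_i^{\rm central}=2N_c\left[\rho-L\chi+e^{\eps L_\mu}\Big(\frac{r}{\eps^2}+\frac{L}{\eps}\Big)\right].
\label{eq:central1}
\end{align}

\subsection{Virtual diagrams}

After the transverse integration, the virtual diagrams give
\begin{align}
\widetilde\cH_i^{\rm virt}&=\frac{re^{\eps L_\mu}}{\eps}\left\{\int_0^1d\xi\left[p_i\big(N_c\xi^{-2\eps}+c_i\bar\xi^{-2\eps}\big)-\frac{2N_c}{\bar\xi}+\delta_{ig}N_f\Big(1-\frac{2\xi\bar\xi}{1-\eps}\Big)\xi^{-2\eps}\right]-\frac{2N_c}{\eps}\right\}\non
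&=re^{\eps L_\mu}\left[-\frac{c_i+2N_c}{\eps^2}-\frac{2B_i^{(1)}}{\eps}+v_i\right],
\label{eq:virt1}
\end{align}
where $p_q=P_q$ and $p_g=2\xi/\bar\xi+\xi\bar\xi$. The last term in the braces comes from the kinematic constraint and is evaluated in Appendix A of Ref.~\cite{WX}. The integrals in Eq.~(\ref{eq:xiint}) give
\begin{align}
v_q=(1+4\zeta_2)N_c-8C_F,\qquad v_g=\Big(4\zeta_2-\frac{67}{9}\Big)N_c+\frac{10}{9}N_f .
\end{align}

In the sum of Eqs.~(\ref{eq:soft1})--(\ref{eq:virt1}), the poles and the scale dependence combine into $(4C_iL-2B_i^{(1)})(1/\eps+L_\mu)$. The pole is absorbed by the PDF and the FF. At $\mu=k_\perp$ we are left with
\begin{align}
\widetilde\cH_i^{(1)}=2c_i(L^2+\zeta_2)-2N_c\chi L+V_i,\qquad V_i\equiv v_i+2N_c\rho ,
\label{eq:NLO}
\end{align}
or equivalently $\cH_i^{(1)}=4c_i\cD_1+2N_c\chi\cD_0+V_i\,\delta(1-\xi)$.

\section{Factorization beyond One Loop}\label{sec:fact}

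\subsection{Momentum regions}

The target supplies no plus momentum. Hence $\bar\xi=\sum_nz_n$, where $z_n=l_n^+/p^+$ are the fractions of all unobserved partons, and the weight $\xi^{N-1}$ becomes $\prod_ne^{-Nz_n}$. Every unobserved real parton thus has $z_n\lesssim1/N$. Passing quark number from the energetic line to such a slow parton costs a power of $1/N$, so only the diagonal channels survive.

We expand the remaining integrals by regions~\cite{BS}. Two approximations are available for a parton, or a group of partons, with $z\ll1$.

If $l_\perp\ll k_\perp$, the emission is eikonal. No condition on $l^-$ is needed, because the target field absorbs any minus momentum. This is the bremsstrahlung theorem of high-energy scattering~\cite{Gribov}.

If $l_\perp\gg zk_\perp$, the parton is far in rapidity from the observed one, and the Regge approximation applies.

Because $z\ll1$, at least one of the two conditions always holds. Where both hold, the expanded integrand is homogeneous in the transverse momenta of the partons concerned, and its integral vanishes in dimensional regularization. Each approximation can therefore be integrated over the whole domain with no overlap subtraction. The only transverse scale left is $zk_\perp$ in the first case and $k_\perp$ in the second. Equation~(\ref{eq:real}) shows this explicitly at one loop.

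Virtual partons can also have $z\sim1$. In the frame where $p^+\sim k_\perp$, the regions are
\begin{align}
\frac{(l^+,l^-,l_\perp)}{k_\perp}\sim
\begin{cases}
(1,\,1,\,1)&\text{hard (virtual only)},\\
(1/N,\,1/N,\,1/N)&\text{soft},\\
(1/N,\,N,\,1)&\text{central}.
\end{cases}
\end{align}
Regions collinear to $p$ or $k$ are scaleless, as usual for $\overline{\rm MS}$ PDFs and FFs. We call the soft final state $X_s$. The central partons, all slower partons and the target fragments together form $X_c$.

\subsection{The soft factor}

A soft gluon attached to the external line $p$ or $k$ creates a propagator of virtuality $k_\perp^2/N$. Attached anywhere else, it creates a propagator of virtuality at least of order $k_\perp^2$. Such a diagram is suppressed by $1/N$ unless the vertex is enhanced. The only enhanced vertex couples the large minus momentum of a line in $X_c$ to $A^+$, and it vanishes in our gauge. The target field cannot be absorbed inside the soft subgraph either, since it must supply the minus momentum of the observed parton.

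Soft gluons therefore couple only to $p$ and $k$, where they build lightlike Wilson lines $W_p$ and $W_k$. Their recoil matters only through the weight $e^{-Nz}$. The rest of the diagram is the on-shell amplitude for $i+{\rm target}\to i+X_c$, whose own soft loops are scaleless. We show below that its color matrix on the projectile line is $T_i^b$. The average over target colors then gives the factor
\begin{align}
s_i=\frac{1}{{\rm Tr}(T_i^bT_i^b)}\sum_{X_s}e^{-NP_{X_s}^+/p^+}\,{\rm Tr}\,\Big|\langle X_s|\,W_n^{ab}\,W_k^\dagger T_i^bW_p\,|0\rangle\Big|^2 .
\label{eq:sdef}
\end{align}
The adjoint line $W_n$ runs along the target direction, $n\cdot l=l^+$. It equals unity in our gauge and makes the definition gauge invariant.

Equation~(\ref{eq:sdef}) has three lightlike lines, and the measured momentum component is the one defined by the third line. The same function describes electroweak boson production at large transverse momentum~\cite{BSch}, and Becher, Bell and Marti computed it to two loops~\cite{BBM}. Their color factor $C_s=(C_1+C_2-C_J)/2$ becomes $c_i/2$. Their Laplace scale becomes
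\begin{align}
\frac{p^+}{\bar N}\sqrt{\frac{2p\cdot k}{p^+k^+}}=\frac{k_\perp}{\bar N}.
\end{align}

One of our lines is outgoing where theirs is incoming. This has no effect through two loops. The tree-level soft currents do not depend on the orientations. The one-loop current depends on them only through a phase $e^{\pm i\pi\eps}$ for each pair of lines~\cite{CG}. In the interference with the tree current, $\cos\pi\eps$ is the same for both signs. The term in $\sin\pi\eps$ multiplies $f^{abc}T_1^aT_2^bT_3^c$, which vanishes for three lines by color conservation. The same argument shows that the orientation of $W_n$, that is, the prescription for $1/l^+$, is immaterial.

In our notation, Eqs.~(23)--(27) of Ref.~\cite{BBM} state that the renormalized function obeys
\begin{align}
\frac{d\ln s_i}{d\ln\mu^2}=c_i\big[A(L_\mu+2L)+f\big],\qquad f=\frac{a^2}{2}\Big(\kappa-\frac{\beta_0\zeta_2}{2}\Big)+\dots,
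\label{eq:sRG}
\end{align}
and that at $\mu=k_\perp$
\begin{align}
\ln s_i=c_i\left\{a\Big(2L^2+\frac32\zeta_2\Big)+a^2\Big[\frac23\beta_0L^3+2KL^2+(\kappa+\beta_0\zeta_2)L+s^{(2)}\Big]\right\}.
\label{eq:s2}
\end{align}
The constant $s^{(2)}$ is listed in Appendix~\ref{app:const}.

\subsection{The Regge factor}

The observed parton is separated from $X_c$ by a rapidity interval of order $L$. At fixed $X_c$ and large $k^+$, the amplitude has the Regge form
\begin{align}
{\cal M}(i+{\rm target}\to i+X_c)=2k^+\,T_i^b\,\Gamma_i(k_\perp)\,e^{\omega(k_\perp)Y}\,{\cal A}^b(X_c)+\text{multi-Reggeon exchange}.
\label{eq:regge}
\end{align}
Here $\omega$ is the gluon trajectory and $\Gamma_i=1+O(a)$ is the parton--Reggeon vertex. The factor ${\cal A}^b$ includes the signature phase and depends on neither $i$ nor $k^+$. For the real parts of amplitudes, the first term is known to be complete to all orders at next-to-leading logarithmic accuracy in the energy~\cite{FFKR}.

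The second term does not contribute to $\cH_i$ through order $a^2$. At this order the amplitude linear in the target field has at most two central partons, and we can examine each case.
\begin{enumerate}
\item With two central partons the amplitude is a tree, so only one Reggeon is exchanged.
\item With one central gluon the amplitude is needed at one loop. Its dispersive part has the single-Reggeon form, and two-Reggeon exchange enters only the absorptive part~\cite{oneloop}. That part is imaginary relative to the tree amplitude. It drops out of the interference summed over colors and polarizations.
\item With no central parton, every exchanged Reggeon is a field of the target. The term linear in this field is by definition the single-Reggeon vertex, known to two loops~\cite{CGV,FGMMV}.
\end{enumerate}
Multi-Reggeon exchange can thus affect $\cH_i$ only from order $a^3$ onward. We omit it from now on.

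We now square Eq.~(\ref{eq:regge}) and take the moment. The factor $(k^+)^2$ cancels against $1/p^+$ from the flux and $1/p^+$ from the integral $\int d\xi\,\delta(\bar\xi p^+-P_{X_s}^+-P_{X_c}^+)$. Apart from $C_is_i|\Gamma_i|^2e^{2\omega Y}$, what remains is proportional to
\begin{align}
\frac1{P^-}\sum_{X_c}|{\cal A}^b(X_c)|^2\,\delta(P^--P_{X_c}^-)\,\delta^{(2)}(k_\perp+P_{X_c\perp})\,e^{-NP_{X_c}^+/k^+}.
\label{eq:boost}
\end{align}
This expression contains $N$ and $k^+$ only through $N/k^+$. It is invariant under longitudinal boosts, and its only other longitudinal variable is $P^-$. At fixed $k_\perp$ it is therefore a function of $k^+P^-/N$, that is, of $Y-L$. Writing $e^{2\omega Y}=e^{2\omega L}e^{2\omega(Y-L)}$, we obtain
\begin{align}
\widetilde S_{ii}^{\rm bare}=\frac{C_i}{k_\perp^2}\,|\Gamma_i|^2\,s_i^{\rm bare}\,e^{2\omega L}\,G^{\rm bare}(Y-L,k_\perp),
\label{eq:bare}
\end{align}
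with the same function $G^{\rm bare}$ for quarks and gluons.

\subsection{Collinear divergences}

The poles of $\omega$ are governed by the cusp anomalous dimension~\cite{KK}. Its $\overline{\rm MS}$ finite part $\hat\omega$ satisfies~\cite{FFK,FGMMV}
\begin{align}
\frac{d\hat\omega}{d\ln\mu^2}=N_cA,\qquad \hat\omega\big|_{\mu=k_\perp}=\frac{a^2}{2}N_c\,(\kappa+6\zeta_3N_c)+\dots
\label{eq:omega}
\end{align}

By Eqs.~(17) and (20) of Ref.~\cite{FGMMV}, the helicity-conserving vertex is a product of three factors. These are a pure pole factor $Z_i$, a finite function $\bar D_i$, and a factor independent of $i$ that we move into $G^{\rm bare}$. The gluon also has a finite one-loop helicity-flip vertex of modulus $a|N_c-N_f|/6$~\cite{oneloop}. The finite part of $|\Gamma_i|^2$ is thus
\begin{align}
R_i=\bar D_i^2+\delta_{ig}\frac{a^2}{36}(N_c-N_f)^2,\qquad
\frac{d\ln R_i}{d\ln\mu^2}=-2C_i(AL_\mu+f)-2B_i .
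\label{eq:R}
\end{align}
The second equation follows from $Z_i$ and the relation $\gamma_i=-B_i-C_if$ for the collinear anomalous dimension of the form factor~\cite{RSN}.

Adding Eqs.~(\ref{eq:sRG}), (\ref{eq:omega}) and (\ref{eq:R}), and using $c_i+N_c=2C_i$, gives
\begin{align}
\frac{d}{d\ln\mu^2}\ln\big(R_is_ie^{2\hat\omega L}\big)=\big(4C_iAL-2B_i\big)-N_c(AL_\mu+f).
\label{eq:consistency}
\end{align}
In $\overline{\rm MS}$ the anomalous dimensions determine the poles. The first bracket is Eq.~(\ref{eq:DGLAP}), so its poles are exactly those absorbed by the PDF and the FF. The remainder depends on neither $L$ nor $i$, and it renormalizes $G^{\rm bare}$ into a common function $G$. All poles that depend on $N$ or on the channel therefore cancel. This cancellation was not an input to Eq.~(\ref{eq:bare}) and is a check on it.

\subsection{The factorization formula}

At leading power, each order of $\widetilde S_{ii}$ is a polynomial in $L$. Setting $L=0$ shows that $G(Y)$ is the cross section itself, up to factors independent of $Y$. Small-$x$ factorization, Eq.~(\ref{eq:Hdef}), then gives $G(Y)=\cG\phi_Y$ with an operator $\cG$ that is independent of $Y$, $N$ and $i$. Since $\phi_{Y-L}=e^{-L\cK}\phi_Y$, we arrive at
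\begin{align}
\widetilde S_{ii}=\frac{C_i}{k_\perp^2}R_i\,s_i\,\bar N^{2\hat\omega}\,\cG\,\phi_{Y-L},\qquad
\widetilde\cH_i=R_i\,s_i\,\bar N^{2\hat\omega}\,\cG\,e^{-L\cK}.
\label{eq:fact}
\end{align}
The $L$-dependent two-loop terms involve $\cG$ only at one loop and $\cK$ only at two loops. They therefore need small-$x$ factorization only at its established next-to-leading logarithmic accuracy.

\section{The Next-to-Next-to-Leading Order}\label{sec:NNLO}

We set $\mu=k_\perp$. Other scales follow from Eq.~(\ref{eq:DGLAP}). Write
\begin{align}
\ln(R_is_i)\big|_{L=0}=ah_i^{(1)}+a^2h_i^{(2)},\qquad \cG=1+a\cG_1+a^2\big(\tfrac12\cG_1^2+\cG_2\big),
\end{align}
with the constants $h_i^{(n)}$ given in Appendix~\ref{app:const}.

At order $a$, Eq.~(\ref{eq:fact}) reproduces both logarithms in Eq.~(\ref{eq:NLO}). The constant term fixes $\cG_1=V_i+2\zeta_2c_i-h_i^{(1)}$. The quark and gluon channels are independent calculations, and both give
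\begin{align}
\cG_1=2N_c\rho-K-\tfrac12\zeta_2N_c ,
\label{eq:G1}
\end{align}
as the factorization requires.

Through order $a^2$ all operators in Eq.~(\ref{eq:fact}) commute, since commutators due to the running coupling start at $a^3$. We can therefore add the logarithms of the factors. From Eqs.~(\ref{eq:s2}), (\ref{eq:omega}) and (\ref{eq:BFKL}), the coefficient of $a^2L$ in $\ln\widetilde\cH_i$ is
\begin{align}
c_i(\kappa+\beta_0\zeta_2)+N_c(\kappa+6\zeta_3N_c)-N_c^2\chi_1 .
\end{align}
Collecting all terms, we find
\begin{align}
\widetilde\cH_i^{(2)}=\;&\frac12\big(\widetilde\cH_i^{(1)}\big)^2+\frac23c_i\beta_0L^3+2c_iKL^2\non
&+\Big[2C_i\kappa+c_i\beta_0\zeta_2-N_c^2(\chi_1-6\zeta_3)\Big]L+h_i^{(2)}+\cG_2 .
\label{eq:NNLON}
\end{align}
The rules in Eq.~(\ref{eq:inverse}) convert this to $\xi$ space. Up to terms integrable at $\xi=1$, the two-loop coefficients of the $q\to q$ and $g\to g$ channels are
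\begin{align}
\cH_i^{(2)}=\;&8c_i^2\,\cD_3+2c_i(6N_c\chi-\beta_0)\,\cD_2+4\Big[N_c^2\chi^2+c_i(K+V_i-4\zeta_2c_i)\Big]\cD_1\non
&+\Big[N_c^2(\chi_1-6\zeta_3)+2N_c\chi(V_i-4\zeta_2c_i)-2C_i\kappa+\zeta_2c_i\beta_0+16\zeta_3c_i^2\Big]\cD_0\non
&+\Big[\frac12V_i^2+h_i^{(2)}+\cG_2-2\zeta_2(c_iK+N_c^2\chi^2)+4\zeta_3c_i\Big(2N_c\chi-\frac{\beta_0}{3}\Big)-2\zeta_4c_i^2\Big]\delta(1-\xi).
\label{eq:NNLO}
\end{align}

The four plus distributions are completely determined. The only quantity that we have not computed is $\cG_2$. It is shifted by a redefinition $\phi\to(1+a_k^2{\cal O})\phi$, which leaves $\cH_i^{(1)}$ and $\chi_1$ unchanged. Its value therefore has a meaning only after $\phi$ is defined to two loops, and the one-loop subtraction of Sec.~\ref{sec:NLO} does not do that. Because $\cG_2$ is common to both channels, we can complete the definition of $\phi$ by setting $\cG_2=0$, much as one defines the DIS scheme for PDFs. The difference between the gluon and quark constants does not depend on this choice. Relating this $\phi$ to another process at two loops would need a separate calculation.

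\section{Resummation}\label{sec:res}

At $\mu=k_\perp$, the factors $R_i$, $\hat\omega$ and $\cG$ in Eq.~(\ref{eq:fact}) contain no large logarithm. The soft function contains none at $\mu=k_\perp/\bar N$, and we evolve it from there with Eq.~(\ref{eq:sRG}). Its boundary value is $\ln s_i=\frac32\zeta_2c_i\,a(k_\perp/\bar N)+\dots$, in which
\begin{align}
a(k_\perp/\bar N)=a_k+\frac{\beta_0}{2}\int_{k_\perp^2/\bar N^2}^{k_\perp^2}\frac{dq^2}{q^2}\,a^2(q)+\dots
\end{align}
This adds $\frac34\beta_0\zeta_2a^2$ to $f$. The $L$-dependent part of $\ln(s_i\bar N^{2\hat\omega})$ is then
\begin{align}
E_i=c_i\int_{k_\perp^2/\bar N^2}^{k_\perp^2}\frac{dq^2}{q^2}\left[A\big(a(q)\big)\ln\frac{\bar N^2q^2}{k_\perp^2}+\frac{\kappa+\beta_0\zeta_2}{2}\,a^2(q)\right]+a_k^2N_c(\kappa+6\zeta_3N_c)L .
\label{eq:E}
\end{align}
With the three-loop $A$~\cite{MVV} and three-loop running, the omitted terms are of order $a^nL^m$ with $n\ge3$ and $m\le n-2$. This is NNLL accuracy. The leading term is
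\begin{align}
E_i^{\rm LL}=\frac{4c_i}{\beta_0^2a_k}\big[\lambda+(1-\lambda)\ln(1-\lambda)\big]=2c_ia_kL^2+\dots,\qquad\lambda=\beta_0a_kL .
\end{align}
It is a suppression of order $1/N_c$ for quarks and an enhancement of leading order in $N_c$ for gluons.

The other threshold logarithms are resummed by evaluating $\phi$ at rapidity $Y-L$, that is, at momentum fraction $\bar Nx_g$. The one-loop term $-2N_c\chi L$, which is negative wherever $\phi$ grows with rapidity, is the first term in the Taylor expansion of this shift.

\section{Summary}\label{sec:sum}

We have obtained the threshold limit of forward hadron production on a dilute target at NNLO and finite $N_c$, Eq.~(\ref{eq:NNLO}). Restoring the factorization scale and choosing $\cG_2=0$, we can collect our results in one formula:
\begin{align}
\widetilde S_{ii}(N)=\;&\frac{C_i}{k_\perp^2}\exp\left\{E_i+\int_{k_\perp^2}^{\mu^2}\frac{dq^2}{q^2}\big(4C_iAL-2B_i\big)\right\}\non
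&\times\left[1+a_k(V_i+2\zeta_2c_i)+a_k^2\Big(\frac12(V_i+2\zeta_2c_i)^2+h_i^{(2)}\Big)\right]\phi_{Y-L}(k_\perp).
\label{eq:master}
\end{align}
Here $\phi$ obeys the NLO BFKL equation~(\ref{eq:BFKL}). To use this in Eq.~(\ref{eq:hybrid}), one adds it to the full one-loop result in the same scheme and subtracts its expansion through order $a$. The inverse Mellin transform needs the usual prescription for the Landau pole.

The target cancels in the ratio of the two channels. At $\mu=k_\perp$, Eq.~(\ref{eq:fact}) gives
\begin{align}
\frac{\widetilde S_{gg}}{\widetilde S_{qq}}=\frac{N_c}{C_F}\exp\Big[E_g-E_q+a_k\big(h_g^{(1)}-h_q^{(1)}\big)+a_k^2\big(h_g^{(2)}-h_q^{(2)}\big)\Big].
\label{eq:ratio}
\end{align}
This ratio is independent of $x_g$, of the initial condition of the evolution, and of the rapidity scheme, including $\cG_2$.

The results have the following limits. Through two loops they contain all leading-power terms bilinear in the target field, but not the terms integrable at $\xi=1$, which include the off-diagonal channels. From three loops onward, Eqs.~(\ref{eq:master}) and (\ref{eq:ratio}) describe single-Reggeon exchange between the observed parton and the recoiling system. We have not computed multi-Reggeon exchange, which can carry logarithms of its own. Finally, we have made no numerical comparison with data.

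The lowest scale in Eq.~(\ref{eq:master}) is $k_\perp/\bar N$. Soft gluons softer than the saturation momentum $Q_s$ rescatter in the target, as is known from coherent energy loss~\cite{FCEL}. The linear baseline should thus be applied for $k_\perp/\bar N\gg Q_s$, which near threshold is more restrictive than $k_\perp\gg Q_s$. Extending the soft function to a dense target is the natural next step.

\appendix

\section{Integrals and Mellin Transforms}\label{app:int}

The transverse integrals used in Sec.~\ref{sec:NLO} are
\begin{align}
\int[dl]\frac{v_\perp^2}{l_\perp^2(l_\perp-v_\perp)^2}&=-\frac{2r}{\eps}\Big(\frac{\mu^2}{v_\perp^2}\Big)^\eps,
\label{eq:bubble}\\
\int_{l_\perp<k_\perp}\frac{[dl]}{l_\perp^2}\Big\{1,\ln\frac{k_\perp^2}{l_\perp^2}\Big\}&=\frac{e^{\eps(\gamma_E+L_\mu)}}{\Gamma(1-\eps)}\Big\{-\frac1\eps,\frac1{\eps^2}\Big\},
\end{align}
where $e^{\eps\gamma_E}/\Gamma(1-\eps)=r+O(\eps^3)$. The eigenvalues in Eq.~(\ref{eq:eig}) follow from the convolution of two powers:
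\begin{align}
&\int\frac{d^2l_\perp}{\pi l_\perp^2}\Big(\frac{k_\perp^2}{l_\perp^2}\Big)^u\left[\Big(\frac{(k_\perp+l_\perp)^2}{k_\perp^2}\Big)^{\gamma-1}-\theta(k_\perp^2-l_\perp^2)\right]\non
&\qquad=\frac1u\left[1-\frac{\Gamma(1-u)\Gamma(\gamma)\Gamma(1-\gamma+u)}{\Gamma(1+u)\Gamma(1-\gamma)\Gamma(\gamma-u)}\right]=\chi-\frac u2(\chi^2+\chi')+O(u^2).
\end{align}
Through order $\eps$, the longitudinal integrals in Eq.~(\ref{eq:virt1}) are
\begin{gather}
\int_0^1d\xi\Big[p_q\xi^{-2\eps}-\frac2{\bar\xi}\Big]=-\frac32+(4\zeta_2-3)\eps,\qquad
\int_0^1d\xi\,p_q\bar\xi^{-2\eps}=-\frac1\eps-\frac32-4\eps,\non
\int_0^1d\xi\Big[p_g\xi^{-2\eps}-\frac2{\bar\xi}\Big]=-\frac{11}6+\Big(4\zeta_2-\frac{67}{18}\Big)\eps,\qquad
\int_0^1d\xi\,p_g\bar\xi^{-2\eps}=-\frac1\eps-\frac{11}6-\frac{67}{18}\eps,\non
\int_0^1d\xi\Big(1-\frac{2\xi\bar\xi}{1-\eps}\Big)\xi^{-2\eps}=\frac23+\frac{10}9\eps .
\label{eq:xiint}
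\end{gather}
The large-$N$ moment of $\bar\xi^{u-1}=\delta(\bar\xi)/u+\sum_mu^m\cD_m/m!$ is $\Gamma(u)N^{-u}$. Expanding in $u$ and inverting gives
\begin{gather}
L\to-\cD_0,\qquad L^2\to2\cD_1-\zeta_2\delta(\bar\xi),\qquad L^3\to-3\cD_2+3\zeta_2\cD_0-2\zeta_3\delta(\bar\xi),\non
L^4\to4\cD_3-12\zeta_2\cD_1+8\zeta_3\cD_0+\tfrac32\zeta_4\delta(\bar\xi).
\label{eq:inverse}
\end{gather}

\section{The NLO BFKL Kernel in the Present Scheme}\label{app:kernel}

The kernel $\chi_1$ must belong to the same scheme as Eq.~(\ref{eq:NLO}). In the standard BFKL scheme, the target is described by a function $\Psi_\eta$ that evolves in $\eta=\ln(x_ps/s_0)$ at fixed $s_0$. Its kernel is $\cK_{\rm FL}=2N_ca_k\chi+N_c^2a_k^2\chi_{\rm FL}$, with~\cite{FL}
\begin{align}
\chi_{\rm FL}=\;&-\frac{\beta_0}{2N_c}(\chi^2+\chi')+\frac{2K}{N_c}\chi+6\zeta_3-\chi''+\frac{\pi^3}{\sin\pi\gamma}-4\Phi(\gamma)\non
&-\frac{\pi^2\cos\pi\gamma}{(1-2\gamma)\sin^2\pi\gamma}\left[3+\Big(1+\frac{N_f}{N_c^3}\Big)\frac{2+3\gamma(1-\gamma)}{(3-2\gamma)(1+2\gamma)}\right],
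\label{eq:FL}\\
\Phi(\gamma)=\;&\sum_{n\ge0}(-1)^n\left[\frac{\psi(n+1+\gamma)-\psi(1)}{(n+\gamma)^2}+\frac{\psi(n+2-\gamma)-\psi(1)}{(n+1-\gamma)^2}\right].
\end{align}

We relate $\Psi$ to $\phi$ by writing the same quark cross section in both schemes at $\mu=k_\perp$. Let $t=\ln(k_\perp^2/s_0)$, so that $\eta=Y+t$. The subtraction in Eq.~(13) of Ref.~\cite{IP} gives the central gluon the weight $-L+\frac12\ln(s_0/l_\perp^2)$, in place of our $-L+\ln(k_\perp^2/l_\perp^2)$. This changes Eq.~(\ref{eq:central1}) by
\begin{align}
-N_c\Big(\rho+\frac r{\eps^2}\Big)-N_c\,t\Big(\chi-\frac1\eps\Big).
\end{align}
After charge renormalization, the virtual term in Eqs.~(37) and (38) of Ref.~\cite{IP} is $r[-2C_F/\eps^2-(3C_F+N_ct)/\eps+v_q+K]$. It exceeds Eq.~(\ref{eq:virt1}) by $N_c(r/\eps^2-t/\eps)+K$. The poles cancel in the total difference. Since the BFKL impact factor also contains an overall coupling, we have, up to a constant normalization,
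\begin{align}
\phi_Y&=a_k\big[1+a_k(K-N_c\rho-N_c\,t\chi)\big]\Psi_\eta\Big|_{\eta=Y+t}\non
&=a_k\big[1+a_k(K-N_c\rho+N_c\,t\chi)\big]\Psi_Y\equiv\Omega\,\Psi_Y .
\end{align}
The second line uses the LO evolution to shift $\eta$ back to $Y$.

It follows that $\cK=\Omega\,\cK_{\rm FL}\Omega^{-1}$. Multiplication by $t$ acts on $(k_\perp^2/s_0)^{\gamma-1}$ as $\partial_\gamma$, so $[t,\chi]=-\chi'$. We also have $[\rho,\chi]=0$ and $a_k\propto1-\frac12\beta_0at+\dots$. Hence
\begin{align}
\cK-\cK_{\rm FL}=2N_ca^2\Big[N_c\,t\chi-\frac{\beta_0}{2}t,\;\chi\Big],\qquad
\chi_1=\chi_{\rm FL}-2\chi\chi'+\frac{\beta_0}{N_c}\chi' .
\label{eq:chi1}
\end{align}
The term $-2\chi\chi'$ is the familiar effect of an asymmetric energy scale~\cite{FL}. It removes the cubic pole at $\gamma=0$, as it should for evolution in $x_g$.

\section{Two-Loop Constants}\label{app:const}

Write $\bar D_i=1+2a\bar D_i^{(1)}+4a^2\bar D_i^{(2)}$ at $\mu=k_\perp$. Equations~(\ref{eq:s2}) and (\ref{eq:R}) give
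\begin{align}
h_i^{(1)}=4\bar D_i^{(1)}+\frac32\zeta_2c_i,\qquad
h_i^{(2)}=8\bar D_i^{(2)}-4\big(\bar D_i^{(1)}\big)^2+\delta_{ig}\frac{(N_c-N_f)^2}{36}+c_is^{(2)} .
\end{align}
From Eq.~(27) of Ref.~\cite{BBM},
\begin{align}
s^{(2)}=N_c\Big(\frac{607}{162}+\frac{335}{72}\zeta_2-\frac{11}{36}\zeta_3-\frac{21}{2}\zeta_4\Big)+N_f\Big(-\frac{41}{81}-\frac{25}{36}\zeta_2+\frac{\zeta_3}{18}\Big).
\end{align}
From Eqs.~(23) and (24) of Ref.~\cite{FGMMV},
\begin{align}
\bar D_g^{(1)}=\;&N_c\Big(\zeta_2-\frac{67}{72}\Big)+\frac5{36}N_f,\\
\bar D_q^{(1)}=\;&N_c\Big(\frac{85}{72}+\frac34\zeta_2\Big)+C_F\Big(\frac{\zeta_2}4-2\Big)-\frac5{36}N_f,\\
\bar D_g^{(2)}=\;&N_c^2\Big(\frac{335}{288}\zeta_2+\frac{11}{18}\zeta_3-\frac3{32}\zeta_4-\frac{26675}{10368}\Big)+N_cN_f\Big(\frac{49}{108}-\frac{25}{144}\zeta_2+\frac5{36}\zeta_3\Big)\non
&+C_FN_f\Big(\frac{55}{192}-\frac{\zeta_3}4\Big)-\frac{25}{2592}N_f^2,\\
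\bar D_q^{(2)}=\;&N_c^2\Big(\frac{73}{32}\zeta_2-\frac{43}{48}\zeta_3-\frac{53}{64}\zeta_4+\frac{13195}{3456}\Big)+N_cC_F\Big(-\frac52\zeta_2+\frac{475}{144}\zeta_3+\frac{65}{32}\zeta_4-\frac{78229}{10368}\Big)\non
&+C_F^2\Big(\frac{21}{16}\zeta_2-\frac{15}8\zeta_3-\frac{83}{64}\zeta_4+\frac{255}{128}\Big)-N_cN_f\Big(\frac5{16}\zeta_2+\frac7{24}\zeta_3+\frac{385}{432}\Big)\non
&+C_FN_f\Big(\frac{\zeta_2}8+\frac{19}{72}\zeta_3+\frac{505}{648}\Big)+\frac{25}{864}N_f^2 .
\end{align}

\section{Comparisons with Known Results}

\subsection{The one-loop $q\to q$ channel}

Take $\xi\to1$ and $\mu=k_\perp$ in the momentum-space $S_{qq}$ of Ref.~\cite{WX}. The coefficient of $\cD_1$ is $-4/N_c=4c_q$. The terms multiplying $\cD_0$ combine into $2N_c\chi$ acting on $\phi$, once $\int d^2q_\perp{\cal F}_{x_g}=0$ is used. Both agree with Eq.~(\ref{eq:NLO}). The $\delta(1-\xi)$ term differs by two changes of convention.

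First, the constant there is $N_c(4\zeta_2-\frac52)-\frac72c_q=v_q+C_F$. The difference comes from the term $-\eps\bar\xi$ in $p_q$, which we keep in order to use standard $\overline{\rm MS}$ PDFs and FFs.

Second, the kinematic-constraint terms there correspond to the operator $\rho$ of Eq.~(\ref{eq:ops}) with an extra weight $k_\perp\cdot q_\perp/q_\perp^2$ in the real term, where $q_\perp=k_\perp+l_\perp$. An integration by parts shows that this shifts the eigenvalue by
\begin{align}
\frac{1-\gamma}{2}\int\frac{d^2q_\perp}{\pi k_\perp^2}\Big(\frac{q_\perp^2}{k_\perp^2}\Big)^{\gamma-2}\ln^2\frac{k_\perp^2}{l_\perp^2}=\frac{\chi}{1-\gamma}.
\end{align}
The shift is a redefinition of $\phi$ that commutes with $\chi$, so it leaves $\chi_1$ unchanged. All our results hold in the rapidity scheme of Ref.~\cite{WX} after the replacement $\rho\to\rho+\chi/(1-\gamma)$ in $V_i$ and $\cG_1$.

\subsection{The two-loop Collins--Soper kernel}

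There is a limit in which the $N$ dependence can be found without Reggeization or the BFKL equation. Take $\gamma=\frac12+i\nu$ with $1\ll\nu\ll N$. Then $\phi(k_\perp+l_\perp)\simeq\phi(k_\perp)e^{ib_\perp\cdot l_\perp}$ with $b_\perp=2\nu k_\perp/k_\perp^2$. The phase restricts the radiation to $l_\perp\lesssim1/b_\perp\ll k_\perp$, where all of it is eikonal. The $N$ dependence is that of Eq.~(\ref{eq:sdef}) with this phase inserted.

Through two loops, the logarithm of this correlator is a sum over pairs of lines. The pair $(p,k)$ has color factor $c_i/2$. It is dominated by $l_\perp\sim k_\perp/N$, where the phase is negligible, and gives $\ln s_i$. The pairs $(p,n)$ and $(k,n)$ have color factor $N_c/2$ each. Together they form an adjoint transverse-momentum soft factor in which $p^+/\bar N$ is the cutoff on $l^+$. Its dependence on this cutoff is given by the Collins--Soper kernel. With the two-loop kernel~\cite{CS}, this predicts at $\mu=k_\perp$
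\begin{align}
\frac{\partial}{\partial L}\ln\frac{\widetilde\cH_i}{s_i}=2N_c\left[aL_b+a^2\Big(\frac{\beta_0}{4}L_b^2+KL_b+\frac\kappa2\Big)\right],\qquad L_b=\ln\frac{b_\perp^2k_\perp^2e^{2\gamma_E}}{4}.
\label{eq:CS}
\end{align}

Our result for the left-hand side is $2\hat\omega-\cK$. For $\nu\to\infty$, Eqs.~(\ref{eq:eig}), (\ref{eq:FL}) and (\ref{eq:chi1}) give
\begin{align}
\chi\to-L_b,\qquad N_c^2\chi_1\to-\frac12\beta_0N_cL_b^2-2KN_cL_b+6\zeta_3N_c^2 .
\end{align}
The term $6\zeta_3N_c^2$ cancels against the one in Eq.~(\ref{eq:omega}), and $2\hat\omega-\cK$ reduces exactly to Eq.~(\ref{eq:CS}). This checks the two-loop single logarithm in this limit, including its rational, $\zeta_3$ and $N_f$ terms.

\end{document}
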